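\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theor}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Ht}[1]{$(\mathrm H_{#1})$}

\begin{document}
\title{Differential geometry of curves in Lagrange Grassmannians with varying Young diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zelenko and Li attached moving frames, unique up to a constant matrix, to parameterized curves in a Lagrange Grassmannian which have a constant Young diagram and are either monotonic or satisfy a genericity condition (G). We remove these hypotheses as far as is possible for rational constructions. For each $N$ we give one formula, rational in the $N$-jet of the curve, for an invariant Lagrangian complement, and we describe exactly the jets at which it is regular. At no other jet is there a regular rational formula of order $N$, even for a connection on the tautological bundle. The excluded jets have codimension tending to infinity with $N$. We obtain moving frames and complete systems of invariants which stay smooth where the Young diagram jumps. Every ample monotonic curve is covered, with an orthogonal structure group. In sub-Riemannian geometry this gives a connection and curvature operators without the equiregularity assumption.
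\end{abstract}
\maketitle

\section{Introduction}

Throughout the paper $(W,\omega)$ is a real symplectic space of dimension $2m$ and $L(W)$ is its Lagrange Grassmannian. We study smooth curves $\Lambda(t)$ in $L(W)$, parameterized by an interval, up to the action of $Sp(W)$. The velocity of such a curve is a quadratic form on $\Lambda(t)$. The curve is \emph{regular} if this form is nondegenerate, and \emph{monotonic} if it is always nonnegative or always nonpositive. Let $\Lambda^{(i)}(t)$ be the span of the derivatives of order at most $i$ of all sections $\ell(t)\in\Lambda(t)$. The curve is \emph{ample} at $t$ if $\Lambda^{(p)}(t)=W$ for some $p$. Where the numbers $\dim\Lambda^{(i)}(t)$ are locally constant, their increments are the column lengths of the \emph{Young diagram} of the curve.

The main source of such curves is optimal control. The linearized Hamiltonian flow along an extremal defines a Jacobi curve, and the symplectic invariants of this curve play the role of curvature \cite{AG,AZ}. Jacobi curves of sub-Riemannian geodesics are monotonic, but their Young diagram need not be constant. Already in Carnot groups with rank two distributions it can jump infinitely many times along one geodesic \cite{Mu}.

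Regular curves were studied by Agrachev and Gamkrelidze \cite{AG}. Agrachev and Zelenko \cite{AZ} introduced curves of finite weight and attached to them a complement, the derivative curve, which is smooth where the weight is constant. Rank one curves were classified in \cite{Z1}. Zelenko and Li \cite[Theorems 1 and 3]{ZL} treated ample curves with constant Young diagram which are monotonic or satisfy their condition (G), a nondegeneracy condition for the velocity on certain osculating subspaces. They obtained a canonical complement and moving frames unique up to a constant matrix. Doubrov and Zelenko \cite{DZ1,DZ2} (see also \cite{Z2}) constructed bundles of frames for all curves of flags of constant type. In general their bundles are not principal, because an invariant normalization condition may not exist. All these constructions of frames work on one stratum at a time. For this reason the canonical frame and connection of sub-Riemannian geometry \cite{ABR,BR} are defined only for equiregular geodesics.

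In the present paper no constancy assumption is made. For each $N$ we introduce a condition \Ht{N} on the $N$-jet of a curve. Theorem \ref{main} states that it is necessary and sufficient for the existence of an invariant complement, or of an invariant connection, which is rational in the $N$-jet and regular at the given jet. One formula serves all jets satisfying \Ht{N}. For large $N$ the condition holds for all curves considered in \cite{ZL} and for all germs of finite weight. For monotonic curves ampleness alone suffices, the structure group reduces to $O(m)$, and the order of the jet that we use is optimal (Theorem \ref{mono}). Theorem \ref{inv} gives the resulting complete systems of invariants.

There is a price. Our frames depend on $N$, and we do not claim that they agree with those of \cite{ZL} or split $\Lambda(t)$ according to the diagram. Unlike the curvatures of \cite{ZL}, our invariants satisfy a differential relation. Proposition \ref{limits} shows that such a relation is unavoidable. It also shows that frames unique up to a constant matrix do not exist for all ample curves, even if the Young diagram is constant.

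The proof uses King's semistability criterion \cite{K} and the bound of Derksen and Makam \cite{DM} for matrix semi-invariants (see also \cite{IQS}). The affine structure on the set of complements and the pole order used below come from \cite{AZ}. For the general relation between invariant divisors in jet spaces and relative invariants, see \cite{KS}. Our Euclidean structure is a version of the analytic center of convex optimization \cite{NN}.

\section{The main results}

\subsection{The intersection numbers associated with a curve}
A Darboux basis $(E,F)$ of $W$ consists of two rows of $m$ vectors such that, in the coordinates $Ex+Fy$,
$$\omega\bigl((x,y),(\hat x,\hat y)\bigr)=y^T\hat x-x^T\hat y .$$
If $\Lambda(t)$ is transversal to $\spn F$, then $\Lambda(t)=\{y=S(t)x\}$ with $S(t)$ symmetric, and the velocity is $S'(t)$. We fix a moment $\tau$ and also write $S=S_0+S_1s+S_2s^2+\dots$ for the Taylor series of $S(\tau+s)$. Under a symplectic change of coordinates $\tilde x=ax+by$, $\tilde y=cx+dy$ we have
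\begin{equation}\label{change}
\tilde S=(c+dS)\mu^{-1},\qquad \tilde y-\tilde S\tilde x=\mu^{-T}(y-Sx),\qquad\text{where }\mu=a+bS.
\end{equation}
The second identity follows from $\omega((x,y),(\xi,S\xi))=(y-Sx)^T\xi$. Put $\mu_0=a+bS_0$.

Let $\cO_q=\R[s]/(s^q)$, and let $\Lambda_q\subset W\otimes\cO_q$ be the space of Taylor polynomials at $\tau$ of sections of $\Lambda(\cdot)$. It has dimension $mq$ and is determined by the $(q-1)$-jet of the curve. For a subspace $U\subset W$ set
$$n_q(U)=\dim\bigl(\Lambda_q\cap(U\otimes\cO_q)\bigr).$$
In particular, $n_1(U)=\dim(U\cap\Lambda(\tau))$. Let $N\ge2$.

\medskip
\noindent{\bf Condition \Ht{N}.} \emph{Every subspace $U\subset W$ with $n_1(U)>\frac12\dim U$ satisfies $n_{N+1}(U)<\frac{N+1}2\dim U$.}
\medskip

The \emph{pole order} of the curve at $\tau$ is the order of the pole of the formal series $(S-S_0)^{-1}$. It is $\infty$ if $\det(S-S_0)$ is the zero series. It does not depend on the coordinates, and it is finite exactly when the weight in the sense of \cite{AZ} is finite. By Cramer's rule, it is at most $k$ if and only if $(S(\tau+s)-S(\tau))^{-1}=O(s^{-k})$ as $s\downarrow0$.

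\begin{prop}\label{range}
\begin{enumerate}
\item \Ht{N} implies \Ht{N+1}. An analytic germ satisfies \Ht{N} for some $N$ if and only if there is no subspace $U$ such that $\dim(U\cap\Lambda(\tau))>\frac12\dim U$ and $\dim(U\cap\Lambda(t))\ge\frac12\dim U$ for all $t$ near $\tau$.
\item If the pole order is at most $k$, then \Ht{2k} holds. The $N$-jets violating \Ht{N} lie in an algebraic set of codimension at least $\lfloor N/2m\rfloor$.
\item Suppose that $\Lambda^{(p)}(\tau)=W$, and that near $\tau$ the curve either is monotonic or has a constant Young diagram and satisfies condition (G) of \cite{ZL}. Then the pole order is at most $2p-1$.
\end{enumerate}
\end{prop}

\subsection{The normal moving frames}
The Lagrangian complements to $\Lambda(\tau)$ are the subspaces
\begin{equation}\label{compl}
\{x=\Xi\,(y-S_0x)\},\qquad \Xi=\Xi^T .
\end{equation}
Since $\tilde x=\mu_0x+b(y-S_0x)$, formula \eqref{change} gives
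\begin{equation}\label{Xi}
\tilde\Xi=\mu_0\Xi\mu_0^T+b\mu_0^T .
\end{equation}
A linear connection on the bundle $t\mapsto\Lambda(t)$ is given by the equation $x'=\Gamma x$ for its parallel sections $(x,Sx)$. Here
\begin{equation}\label{Gamma}
\tilde\Gamma=\mu_0\Gamma\mu_0^{-1}+bS_1\mu_0^{-1}.
\end{equation}
A complement determines the connection $\Gamma=\Xi S_1$, whose parallel sections are those with derivative in the complement.

\begin{defin}
A \emph{rational complement of order $N$} is a symmetric matrix $\Xi(S)$ of rational functions of the entries of $S_0,\dots,S_N$ such that $\tilde\Xi=\Xi(\tilde S)$ satisfies \eqref{Xi} for all symplectic changes. A \emph{rational connection of order $N$} is a matrix $\Gamma(S)$ of such functions satisfying \eqref{Gamma} in the same sense. They are \emph{regular} at a jet if their reduced denominators do not vanish there. This does not depend on the coordinates.
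\end{defin}

We now write down a rational complement. Put
$$q=N+1,\qquad h=mq+1,\qquad r=2mh,\qquad \mathcal Q=(\cO_q^m)^{\oplus m}\oplus\R^m,$$
so that $\dim\mathcal Q=mh$. Let $P$ be an auxiliary symmetric $m\times m$ matrix. Consider the following $h$ linear maps $\phi_\alpha:W\to\mathcal Q$:
\begin{itemize}
\item for $1\le i\le m$ and $0\le j\le N$, the map $(x,y)\mapsto s^j(y-Sx)$ into the $i$th summand;
\item the map $(x,y)\mapsto y-Px$ into the last summand.
\end{itemize}
If $Z_\alpha$ are $2r\times hr$ matrices, then $\sum\phi_\alpha\otimes Z_\alpha$ is a square matrix of size $r^2$. Let the entries of all $Z_\alpha$ be independent standard Gaussian variables, and set
\begin{equation}\label{D}
\cD_N(S,P)=\mathbb E\,\Bigl[\det\Bigl(\sum_\alpha\phi_\alpha\otimes Z_\alpha\Bigr)^2\Bigr],\qquad
\Xi_N(S)=-\frac1{4r}\,\nabla_P\log\cD_N(S,P)\Big|_{P=S_0}.
\end{equation}
The gradient is the symmetric matrix defined by $df=\tr(\nabla_Pf\,dP)$. Note that $\cD_N$ is a polynomial in $S_0,\dots,S_N,P$. Its zeros in $P$ define a hypersurface in $L(W)$ attached to the jet, and $\Xi_N$ is the polar of the point $\Lambda(\tau)$ with respect to this hypersurface. We denote the subspace \eqref{compl} with $\Xi=\Xi_N(S)$ by $\Lambda^{\rm trans}(\tau)$.

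Any moving Darboux frame satisfies a structural equation
\begin{equation}\label{struct}
E'=EA+FB,\qquad F'=-EC-FA^T,\qquad B=B^T,\quad C=C^T.
\end{equation}
We call the frame \emph{$N$-normal} if $\spn E(t)=\Lambda(t)$, $\spn F(t)=\Lambda^{\rm trans}(t)$ and $A\equiv0$.

\begin{theor}\label{main}
Let $N\ge2$.
\begin{enumerate}
\item $\Xi_N$ is a rational complement of order $N$, regular at every jet satisfying \Ht{N}.
\item Every curve satisfying \Ht{N} at all points has a smooth $N$-normal moving frame $(E,F)$. Its $N$-normal frames are exactly the frames $(E\Theta,F\Theta^{-T})$ with constant $\Theta\in GL(m)$.
\item If a jet violates \Ht{N}, then no rational connection of order $N$, and hence no rational complement of order $N$, is regular at this jet.
\end{enumerate}
\end{theor}

For monotonic curves the structure group can be made compact. Changing the sign of $\omega$ if necessary, we may assume that the curve is nondecreasing. Let $k\geq1$ and $N=2k$. We call a moving Darboux frame \emph{$k$-orthonormal} if $\spn E=\Lambda$, $\spn F=\Lambda^{\rm trans}$, the matrix $A$ in \eqref{struct} is symmetric, and for each $\tau$ the Taylor coefficients of the curve in the basis $(E(\tau),F(\tau))$ satisfy
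\begin{equation}\label{ortho}
\sum_{j=1}^k(\tr S_j)\,S_j=mI .
\end{equation}

\begin{theor}\label{mono}
Let $\Lambda(t)$ be nondecreasing and of pole order at most $k$ at every point. For example, one may assume $\Lambda^{(p)}(t)=W$ for all $t$ and take $k=2p-1$. Then $\Lambda(t)$ has a smooth $k$-orthonormal frame $(E,F)$, and its $k$-orthonormal frames are exactly the frames $(E\Theta,F\Theta)$ with constant $\Theta\in O(m)$. The complement, and the Euclidean structure on $\Lambda(t)$ for which $E(t)$ is orthonormal, depend real analytically on the $2k$-jet.

This is sharp in two ways, even among constructions with no continuity requirement. For odd $k$, no invariant complement on this class of curves depends only on the $(2k-1)$-jet. At a point where a curve is not ample, no invariant complement depends only on the infinite jet.
\end{theor}

On a compact interval a single $p$ serves any ample curve, because $\dim\Lambda^{(p)}(t)$ is lower semicontinuous.

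\begin{remark}\label{reg}
Condition \Ht{2} is equivalent to regularity. In this case $\Lambda^{\rm trans}$ is the derivative curve of \cite{AG,AZ}. The $1$-orthonormal frames are the classical ones, with $E'=F$ and $F'=-EC$. This is checked in subsection \ref{monoproof}.
\end{remark}

\begin{remark}
Theorem \ref{main} also covers curves with constant Young diagram which are excluded in \cite{ZL}. Take $v=(1,t,t^2)^T$ and $S(t)=vv^T+\int_0^tvv^T$. The diagram has rows of lengths $2$ and $1$. Condition (G) fails everywhere, since $S'$ vanishes as a form on $v^\perp$. However, $\det(S(t)-S(0))=t^7(t^2-72)/2160$, and shifts of $t$ are induced by symplectic maps. So the pole order is finite and constant.
\end{remark}

\subsection{The curvature matrices}
Let $A(t),B(t),C(t)$ be smooth matrices with $B$ and $C$ symmetric. For each $\tau$ solve
$$\frac{d\Phi}{ds}=\Phi\begin{pmatrix}A&-C\\B&-A^T\end{pmatrix}(\tau+s),\qquad\Phi(0)=I,$$
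and put $S^\tau=\Phi_{21}\Phi_{11}^{-1}$. The Taylor coefficients of $S^\tau$ are universal polynomials in $A,B,C$ and their derivatives at $\tau$.

A pair $(B,C)$, taken with $A=0$, is \emph{$N$-normal} if for all $\tau$
\begin{equation}\label{normal}
\cD_N(S^\tau,0)\ne0,\qquad\nabla_P\cD_N(S^\tau,0)=0 .
\end{equation}
A triple $(A,B,C)$ of symmetric matrices is \emph{$k$-orthonormal} if $B\ge0$ and every $S^\tau$ has pole order at most $k$, satisfies \eqref{ortho}, and satisfies \eqref{normal} with $N=2k$.

\begin{theor}\label{inv}
The structural equation \eqref{struct} gives the following bijections.
\begin{enumerate}
\item The $Sp(W)$-classes of curves satisfying \Ht{N} everywhere correspond to the $N$-normal pairs, modulo $(B,C)\sim(\Theta^TB\Theta,\Theta^{-1}C\Theta^{-T})$ with constant $\Theta\in GL(m)$.
\item The $Sp(W)$-classes of nondecreasing curves of pole order at most $k$ correspond to the $k$-orthonormal triples, modulo simultaneous conjugation by a constant orthogonal matrix.
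\end{enumerate}
\end{theor}

Two natural strengthenings of these theorems are false.

\begin{prop}\label{limits}
\begin{enumerate}
\item There is an ample analytic curve with constant Young diagram, for $m=4$, with the following property. On no interval is there a nonempty family of moving bases $E(t)$ of $\Lambda(t)$ which is invariant under the symmetries of the parameterized curve and whose members differ by constant matrices.
\item Let $m=1$, and consider nondecreasing germs of pole order at most $3$. No finite system of smooth differential invariants of finite order is both complete and independent. Here independent means that the invariants can be arbitrary smooth functions of $t$ with values in some open set.
\end{enumerate}
\end{prop}

\section{Proof of Theorem \ref{main}}

\subsection{The exponents of a subspace}
Let $U\subset W$ and $u=\dim U$. The restriction to $U$ of $(x,y)\mapsto y-Sx$ is an $m\times u$ matrix $G_U$ over $\R[[s]]$. By the Smith normal form, in suitable bases $G_U$ sends the $i$th basis vector to $s^{\nu_i}$ times a basis vector, distinct for distinct $i$, or to zero. In the latter case we put $\nu_i=\infty$. We call $\nu_1,\dots,\nu_u$ the \emph{exponents} of $U$. Since $n_q(U)$ is the dimension of the kernel of $G_U$ modulo $s^q$,
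\begin{equation}\label{exp}
n_q(U)=\sum_{i=1}^u\min(\nu_i,q).
\end{equation}
Put $f_q(U)=2n_q(U)-qu$. Condition \Ht{N} says that $f_1(U)>0$ implies $f_{N+1}(U)<0$. Let $U^\angle$ denote the skew-orthogonal complement of $U$.

\begin{lemma}\label{f}
The ratio $f_q(U)/q$ is nonincreasing in $q$. Moreover, $f_q(U\cap U^\angle)\ge f_q(U)$ for every $q$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{exp}. For the second, note that the coefficient of $s^{q-1}$ in $\omega(\cdot,\cdot)$ is a symplectic form on $W\otimes\cO_q$. For this form $\Lambda_q$ is Lagrangian, and the skew-orthogonal complement of $U\otimes\cO_q$ is $U^\angle\otimes\cO_q$. Hence $n_q(U^\angle)=mq-uq+n_q(U)$, that is, $f_q(U^\angle)=f_q(U)$. Directly from the definition of $n_q$,
$$f_q(U\cap V)+f_q(U+V)\ge f_q(U)+f_q(V).$$
Take $V=U^\angle$ and use $U+U^\angle=(U\cap U^\angle)^\angle$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{range}]
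(1) The first claim follows from Lemma \ref{f}. For an analytic germ, $n_q(U)/q$ decreases to the number of infinite exponents. This number is the generic value of $\dim(U\cap\Lambda(t))$, which is also its minimal value near $\tau$. So a subspace as in the statement violates every \Ht{N}. Suppose that there is no such subspace. The sets $\{U: f_1(U)\le0\text{ or }f_q(U)<0\}$ are open, increase with $q$, and cover the Grassmannians of $W$. By compactness one of them contains all subspaces.

(2) Let $U_0=U\cap\Lambda(\tau)$ and $n=\dim U_0$. Thus $U$ has exactly $n$ positive exponents. If $(S-S_0)\xi\equiv0\pmod{s^{k+1}}$, then $\xi(0)=0$, because $s^k(S-S_0)^{-1}$ is a power series. Hence all $n$ exponents of $U_0$ are at most $k$.

The number of exponents of $U$ not exceeding $k$ is the number of cyclic summands of the image of $G_U$ modulo $s^{k+1}$. This is the dimension of the kernel of multiplication by $s$ on that image, so it does not decrease when $U_0$ is enlarged to $U$. Therefore at most $u-n$ exponents of $U$ exceed $k$. If $n>u/2$, then \eqref{exp} gives
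$$n_{2k+1}(U)\le kn+(k+1)(u-n)=ku+(u-n)<\tfrac{2k+1}2\,u .$$
This is \Ht{2k}.

Now let $k=\lfloor N/2\rfloor$. A jet violating \Ht{N} must satisfy $\det(S-S_0)\equiv0\pmod{s^{k+1}}$. Write $S-S_0=\Sigma(s)+\varphi(s)I$ with $\Sigma$ traceless. Then $\varphi$ agrees with one of the $m$ Puiseux eigenvalues of $-\Sigma$ up to terms of order greater than $k/m$. For fixed $\Sigma$ this leaves finitely many possibilities for $\lfloor k/m\rfloor=\lfloor N/2m\rfloor$ coefficients of $\varphi$.

(3) Estimates of this kind are well known (cf. \cite{AZ,ABR}); we include the proof. Take $S_0=0$. Then $\Lambda^{(p)}(\tau)=W$ means that $S_1,\dots,S_p$ have no common kernel. Suppose that $S'\ge0$. Near $\tau$ we have $S'\ge c_1(S')^2$ with $c_1>0$. So for small $s>0$
$$x^TS(\tau+s)x\ \ge\ c_1\int_0^s|S'(\tau+\sigma)x|^2d\sigma\ \ge\ c_2s^{2p-1}|x|^2,\qquad c_2>0 .$$
The last inequality follows from Taylor's formula and the equivalence of norms on polynomials of degree less than $p$. This proves the monotonic case.

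Under condition (G), take the normal frame of \cite[Theorem 3]{ZL}. It consists of vectors $e_{ij},f_{ij}$ indexed by the boxes of the diagram, where $j\le p$ is the column, and
$$e_{i1}'=\pm f_{i1},\qquad e_{ij}'=e_{i,j-1}\ \ (j>1),\qquad f_{ij}'+f_{i,j+1}\in\Lambda(t).$$
Here $f_{i,j+1}=0$ at the end of a row. Consider the frame
$$\varepsilon^{1/2-j}e_{ij}(\tau+\varepsilon s),\qquad \varepsilon^{j-1/2}f_{ij}(\tau+\varepsilon s).$$
As $\varepsilon\to0$, its structural equation tends to the one with $f_{ij}'=-f_{i,j+1}$. The limit curve is a direct sum of ample monotonic curves, one for each row, so its matrix at $s=1$ is invertible. Thus $\Delta_\varepsilon S(\tau+\varepsilon)\Delta_\varepsilon$ has an invertible limit, where $\Delta_\varepsilon=\diag(\varepsilon^{1/2-j})$. Hence $S(\tau+\varepsilon)^{-1}=O(\varepsilon^{1-2p})$.
\end{proof}

\subsection{Nonvanishing of the polynomial $\cD_N$}
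We use the following known result.

\medskip
\noindent{\bf Fact} (\cite{K} and \cite[Theorem 1.8]{DM}). \emph{Let $\mathcal B$ be a linear space of real $r\times r$ matrices, $r\ge2$, such that $\dim\mathcal BV\ge\dim V$ for all subspaces $V\subset\R^r$. Then $\mathcal B\otimes{\rm Mat}_{l\times l}$ contains an invertible matrix for every $l\ge r-1$.}
\medskip

Over $\C$, the hypothesis means by \cite{K} that a basis of $\mathcal B$ lies outside the null cone of the left-right action, and then \cite{DM} applies. The real case follows. Indeed, $\dim V-\dim\mathcal BV$ is supermodular, so if a complex subspace $V$ maximizes it, then so does $V+\bar V$, which is defined over $\R$. Also, real matrices are Zariski dense in complex ones.

\begin{lemma}\label{nonzero}
If \Ht{N} holds, then $\cD_N(S,S_0)>0$.
\end{lemma}

\begin{proof}
Put $P=S_0$. For $U\subset W$ of dimension $u$,
$$2\dim\sum_\alpha\phi_\alpha(U)=2m\bigl(qu-n_q(U)\bigr)+2\bigl(u-n_1(U)\bigr)=hu-\bigl(mf_q(U)+f_1(U)\bigr).$$
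We claim that $mf_q(U)+f_1(U)\le0$. If $f_1(U)\le0$, this follows from Lemma \ref{f}. Otherwise \Ht{N} gives $f_q(U)\le-1$, while $f_1(U)\le n_1(U)\le m$.

Let $\mathcal B$ consist of the maps $\sum\phi_\alpha\otimes Y_\alpha:W\otimes\R^h\to\mathcal Q\otimes\R^2$, where the $Y_\alpha$ are arbitrary $2\times h$ matrices. Both spaces have dimension $r$. Given $V\subset W\otimes\R^h$, let $U$ be the smallest subspace with $V\subset U\otimes\R^h$. Using matrices $Y_\alpha$ of rank one, we see that $\mathcal BV=\bigl(\sum\phi_\alpha(U)\bigr)\otimes\R^2$. By the claim, $\dim\mathcal BV\ge hu\ge\dim V$. The Fact with $l=r$ shows that the determinant in \eqref{D} is a nonzero polynomial in the $Z_\alpha$. So its mean square is positive.
\end{proof}

\subsection{The canonical complement and the normal frames}
Make a symplectic change of coordinates, and put $\mu_P=a+bP$ and $\tilde P=(c+dP)\mu_P^{-1}$. By \eqref{change}, all maps $\phi_\alpha$ are composed with one automorphism of $\mathcal Q$. It acts by $\mu^{-T}$ on each of the first $m$ summands and by $\mu_P^{-T}$ on the last one. Its determinant is $(\det\mu_0)^{-mq}(\det\mu_P)^{-1}$. The change of coordinates in $W$ has determinant $1$. Therefore
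$$\cD_N(\tilde S,\tilde P)=(\det\mu_0)^{-4rmq}\,(\det\mu_P)^{-4r}\,\cD_N(S,P).$$
Take the logarithmic differential in $P$ at $P=S_0$, where $d\tilde P=\mu_0^{-T}dP\,\mu_0^{-1}$. We get
$$\tr\bigl(\mu_0^{-1}\,\Xi_N(\tilde S)\,\mu_0^{-T}dP\bigr)=\tr\bigl((\Xi_N(S)+\mu_0^{-1}b)\,dP\bigr).$$
The matrix $\mu_0^{-1}b$ is symmetric, because $ab^T=ba^T$. Hence \eqref{Xi} holds. Together with Lemma \ref{nonzero}, this proves part (1) of the theorem.

For part (2), choose a smooth basis $E(t)$ of $\Lambda(t)$. There is a unique basis $F(t)$ of $\Lambda^{\rm trans}(t)$ completing it to a Darboux frame. Replacing $E$ by $E\Theta(t)$ replaces $F$ by $F\Theta^{-T}$ and $A$ by
\begin{equation}\label{gauge}
\Theta^{-1}A\Theta+\Theta^{-1}\Theta'.
\end{equation}
So the new frame is $N$-normal if and only if $\Theta'=-A\Theta$. The invertible solutions of this equation differ by constant right factors.

\subsection{The denominator of a rational connection}
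We turn to part (3). Let $\Gamma$ be a rational connection of order $N$. By \eqref{Gamma}, its trace $\gamma$ satisfies
\begin{equation}\label{gamma}
\gamma(\tilde S)=\gamma(S)+\partial_s\log\det\mu\,\big|_{s=0}.
\end{equation}
By Zariski density this also holds for complex jets and complex symplectic changes, which we allow from now on. Let $Q$ be the reduced denominator of $\gamma$.

\begin{lemma}\label{den}
There is an integer $w>0$ such that $Q(\tilde S)=(\det\mu_0)^{-w}Q(S)$ for all symplectic changes.
\end{lemma}

\begin{proof}
Applying \eqref{gamma} to the translations $\tilde S=S+c$, we see that $\gamma$ and $Q$ do not depend on $S_0$. Take $S_0=0$. The changes with $c=0$ act on $(S_1,\dots,S_N)$ by polynomial automorphisms, and they add to $\gamma$ the polynomial $\tr(a^{-1}bS_1)$. So they multiply $Q$ by an algebraic character of their group. Such a character has the form $(\det a)^{-w}$ with $w\in\mathbb Z$.

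The change with $a=\lambda I$, $b=0$ sends $S$ to $\lambda^{-2}S$. Thus $Q$ is homogeneous of degree $mw/2$, and $w\ge0$. If $w=0$, then $\gamma$ is a polynomial invariant under these dilations. It is then constant, which contradicts \eqref{gamma}.

Finally, at a given jet any change is the composition of a translation, a change with $c=0$ whose upper left block is $\mu_0$, and another translation.
\end{proof}

\subsection{Final steps of the proof of Theorem \ref{main}}
Suppose that a jet $S$ violates \Ht{N} and that $Q(S)\ne0$. We will deform $S$ so that, in suitably moving coordinates, it tends to another jet, and then compare the two limits.

By Lemma \ref{f} there is an \emph{isotropic} subspace $U$ with $f_1(U)>0$ and $f_q(U)\ge0$, where $q=N+1$. Choose coordinates in which $U$ is spanned by the first $u$ vectors of $E$. Split $x=(x_1,x_2)$, $y=(y_1,y_2)$ and $S=(S^{ij})$ accordingly. All matrices below have entries in $\C[s]/(s^q)$. We replace each exponent $\nu_i$ of $U$ by $\min(\nu_i,q)$ and put $\Sigma=\diag(s^{\nu_i})$. Then $f_q(U)=2\sum\nu_i-qu$.

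\medskip
{\bf 1. Reduction to a block form.} The Smith form of the first $u$ columns of $S$ gives $S^{11}=H_1\Sigma Y$ and $S^{21}=H_2\Sigma Y$ with $Y$ invertible. Replace $S^{11}$ by the symmetric matrix
$$S^{11}+\varepsilon Y^T\Sigma Y=(H_1+\varepsilon Y^T)\Sigma Y.$$
For small $\varepsilon\ne0$ the factor $H_1+\varepsilon Y^T$ is invertible, and still $Q(S)\ne0$. Now $S^{11}$ has exponents $\nu_i$, and $S^{21}=K^TS^{11}$ for some matrix $K$.

A symmetric matrix over $\C[s]/(s^q)$ can be diagonalized by congruence, and every unit of this ring is a square. Hence $S^{11}=X^T\Sigma X$ with $X$ invertible. So we may assume that
\begin{equation}\label{block}
S=\begin{pmatrix}G&GK\\K^TG&K^TGK+S^\circ\end{pmatrix},\qquad G=X^T\Sigma X,
\end{equation}
with $S^\circ$ symmetric.

\medskip
{\bf 2. The deformation.} Let $\mathcal R_i$ be a set of $\nu_i$ roots of unity of degree $q$ with the largest possible real parts. For $z>0$ put
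$$\delta_i=\prod_{\zeta\in\mathcal R_i}(s-z\zeta),\qquad G_z=X^T\diag(\delta_i)X .$$
Let $S^z$ be the matrix \eqref{block} with $G_z$ in place of $G$. Then $S^z\to S$ as $z\to0$.

The polynomial $\delta_i$ divides $s^q-z^q$, which equals $-z^q$ in our ring. Hence $-z^q\delta_i^{-1}$ is the product of the factors $s-z\zeta$ over the remaining roots. In particular, $z^qG_z^{-1}$ has a finite limit as $z\to0$.

Make the symplectic change
$$\tilde x_1=z^{-q/2}y_1,\qquad\tilde y_1=-z^{q/2}x_1,\qquad\tilde x_2=x_2,\qquad\tilde y_2=y_2 .$$
On the graph of $S^z$ we have $y_1=G_z(x_1+Kx_2)$ and $y_2=K^Ty_1+S^\circ x_2$. Therefore
$$\tilde S^z=\begin{pmatrix}-z^qG_z^{-1}&z^{q/2}K\\z^{q/2}K^T&S^\circ\end{pmatrix},\qquad
\det\mu=z^{-qu/2}(\det X)^2\prod_i\delta_i .$$
Thus $\tilde S^z$ also has a finite limit. Moreover,
\begin{equation}\label{cocycle}
\det\mu_0=c_1z^{f_q(U)/2},\qquad
\partial_s\log\det\mu\,\big|_{s=0}=c_2-\frac1z\sum_i\sum_{\zeta\in\mathcal R_i}\zeta^{-1},
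\end{equation}
where $c_1\ne0$ and $c_2$ do not depend on $z$.

\medskip
{\bf 3. The contradiction.} By Lemma \ref{den},
$$Q(\tilde S^z)=c_1^{-w}z^{-wf_q(U)/2}\,Q(S^z).$$
The left side is bounded, and $Q(S^z)\to Q(S)\ne0$. Hence $f_q(U)=0$, and $Q(\tilde S^z)$ has a nonzero limit. So both $\gamma(S^z)$ and $\gamma(\tilde S^z)$ stay bounded. By \eqref{gamma}, the double sum in \eqref{cocycle} must vanish.

The real parts of the roots of unity of degree $q$ add up to zero and are not all equal. So the inner sum in \eqref{cocycle} has positive real part if $0<\nu_i<q$, and it vanishes otherwise. It follows that every $\nu_i$ equals $0$ or $q$. But then $f_q(U)=qf_1(U)>0$, a contradiction. This proves part (3) and completes the proof of Theorem \ref{main}. \qed

\section{Monotonic curves and the limits of the construction}

\subsection{Proof of Theorem \ref{mono}}\label{monoproof}
By Proposition \ref{range} and Theorem \ref{main}, the complement $\Lambda^{\rm trans}$ of order $2k$ is defined. Take a Darboux basis with $\spn E=\Lambda(\tau)$ and $\spn F=\Lambda^{\rm trans}(\tau)$. Another such basis replaces $S_j$ by $\Theta^TS_j\Theta$. So the $S_j$ are well defined quadratic forms on $\Lambda(\tau)$.

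For small $s>0$ we have $S(\tau+s)\ge0$ and $S(\tau+s)^{-1}=O(s^{-k})$. Hence $S(\tau+s)\ge c_1s^kI$ with $c_1>0$, and so $\sum_{j\le k}s^jS_j>0$ for small $s>0$. Thus the open convex cone
$$\mathcal C=\Bigl\{\lambda\in\R^k:\ g_\lambda=\sum_{j=1}^k\lambda_jS_j>0\Bigr\}$$
is nonempty. On $\mathcal C$ consider the function
$$\psi(\lambda)=\log\det g_\lambda-\frac m2|\lambda|^2 .$$
A change of $E$ adds a constant to it. Its Hessian is negative definite, and it tends to $-\infty$ at the boundary of $\mathcal C$ and at infinity. Therefore it has a unique critical point $\lambda^*$. By the implicit function theorem, $\lambda^*$ is a real analytic function of the $2k$-jet. We endow $\Lambda(\tau)$ with the Euclidean structure $g_{\lambda^*}$.

The equations for the critical point are $m\lambda_j=\tr(g_\lambda^{-1}S_j)$. If $E$ is orthonormal, they give $m\lambda^*_j=\tr S_j$, and \eqref{ortho} follows. Conversely, if \eqref{ortho} holds, then the point with $\lambda_j=\tr S_j/m$ has $g_\lambda=I$ and is critical. So \eqref{ortho} says exactly that $E$ is orthonormal.

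Take a smooth orthonormal frame $E(t)$. By \eqref{gauge}, an orthogonal matrix $\Theta(t)$ makes $A$ symmetric if and only if $\Theta'=-\frac12(A-A^T)\Theta$. This proves existence and uniqueness.

For sharpness, let $S_0=0$ and consider the changes with $a=d=I$ and $c=0$. They send $S$ to $S(I+bS)^{-1}$ and $\Xi$ to $\Xi+b$. So for $b\neq0$ they fix no complement. If $S=s^kI$ with $k$ odd, the curve is nondecreasing of pole order at most $k$, and all these changes preserve its $(2k-1)$-jet. If a curve is not ample at $\tau$, there is $\xi\ne0$ with $S_j\xi=0$ for all $j$. Then the change with $b=\xi\xi^T$ preserves its infinite jet. \qed

\medskip
We now check Remark \ref{reg}. A regular curve has pole order $1$, so it satisfies \Ht{2}. A line in the kernel of the velocity violates \Ht{2}. For a regular curve choose coordinates with $S_0=S_2=0$; in them $\spn F$ is the derivative subspace. By the symmetry of the Gaussian distribution, $\cD_2$ is unchanged by $s\mapsto-s$. It is also unchanged by $(S,P)\mapsto(-S,-P)$. Hence $\cD_2(S_1s,P)$ is even in $P$, and $\Xi_2=0$.

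For $k=1$, equation \eqref{ortho} gives $B=S_1=I$. From \eqref{struct} one computes $2S_2=B'-BA-A^TB$. Since $S_2=0$ and $A$ is symmetric, $A=0$.

\subsection{Proof of Theorem \ref{inv}}
If $(E,F)$ satisfies \eqref{struct}, then $S^\tau$ is the matrix of the curve $\spn E$ in the basis $(E(\tau),F(\tau))$, and $B(\tau)$ is its velocity. So the frames of Theorems \ref{main} and \ref{mono} give $N$-normal pairs and $k$-orthonormal triples. These are unique up to the stated equivalences. Two Darboux frames with the same structural equation differ by a constant symplectic map. This proves injectivity.

Conversely, given such a pair or triple, solve \eqref{struct} starting from a Darboux basis, and put $\Lambda=\spn E$. By \eqref{normal}, $\Xi_N$ is regular along this curve, so \Ht{N} holds by Theorem \ref{main}(3). By \eqref{normal} again, $\spn F=\Lambda^{\rm trans}$. Thus the frame is $N$-normal or $k$-orthonormal, respectively. \qed

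\subsection{Proof of Proposition \ref{limits}}
(1) We use a homogeneous curve with nonreductive symmetry group, in the spirit of the examples in \cite{DZ2}. Let $v(t)=(1,t,t^2,t^3)^T$ and
$$\Lambda(t)=\{(x,y):\ x\in\R v(t),\ y^Tv(t)=0\}.$$
The spaces $\Lambda^{(i)}(t)$ have dimensions $4,6,7,8$ for all $t$. Shifts of $t$ are induced by symplectic maps, so it suffices to consider an interval containing $0$.

Let $K$ be the symmetric matrix with $x^TKx=2(x_2x_4-x_3^2)$. Then $Kv=(0,t^3,-2t^2,t)^T$ and $v^TKv=0$. Hence the symplectic map $g(x,y)=(x,y+Kx)$ preserves every $\Lambda(t)$. It acts on $\Lambda(t)$ as the identity only for $t=0$. If $E(t)$ belonged to a family as in the statement, then $gE(t)=E(t)\Theta$ with constant $\Theta$. At $t=0$ this gives $\Theta=I$, a contradiction.

(2) Two invariants of order at most $N$ cannot be independent. Their $j$-jets depend smoothly on $N+j+1$ variables, so for large $j$ they fill a set of measure zero in $\R^{2j+2}$.

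Suppose that a single invariant $\rho$ is complete. Let $S_l$ be the highest coefficient on which it depends in the domain $S_1>0$. If $l\ge4$, then for a suitable constant the equation $\rho={\rm const}$ has an $l$-parameter family of solutions. They cannot lie in one orbit of the three-dimensional group $Sp(W)$. So for $S_1>0$ the invariant $\rho$ is a function of the $3$-jet, hence of the Schwarzian $\sigma=S_3/S_1-S_2^2/S_1^2$.

For any $\sigma\in\R$ and small $\varepsilon>0$, the curve
$$S(t)=\varepsilon t+\sqrt{\varepsilon-\sigma\varepsilon^2}\;t^2+t^3$$
is increasing and has Schwarzian $\sigma$ at $t=0$. As $\varepsilon\to0$, it tends to $S(t)=t^3$. By continuity, $\rho$ takes the same value for all $\sigma$. So it is not complete. \qed

\section{Consequences for differential geometry of geometric structures on manifolds}

Let $H$ be a smooth Hamiltonian on an open set $O\subset T^*M$ with nonnegative Hessian along the fibers. The main examples are the Hamiltonians of sub-Riemannian and sub-Finslerian structures. Let $\Pi_\lambda$ be the tangent space to the fiber at $\lambda$. We use the Jacobi curve without symplectic reduction, as in \cite{ABR}:
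$$J_\lambda(t)=e^{-t\vec H}_*\,\Pi_{e^{t\vec H}\lambda}\subset T_\lambda(T^*M).$$
It is monotonic, since its velocity is, up to sign, the fiberwise Hessian of $H$. Let $O_p$ be the open set of all $\lambda\in O$ with $J_\lambda^{(p)}(0)=T_\lambda(T^*M)$.

\begin{cor}
For every $p$, the Hamiltonian $H$ canonically determines the following smooth objects on the whole of $O_p$:
\begin{itemize}
\item an Ehresmann connection with Lagrangian horizontal spaces;
\item a Euclidean structure on the spaces $\Pi_\lambda$;
\item three fields $A,B,C$ of symmetric operators on $\Pi_\lambda$.
\end{itemize}
Along any extremal in $O_p$, the matrices of $A,B,C$ in a $(2p-1)$-orthonormal frame form a complete system of invariants of the Jacobi curve.

For a sub-Riemannian structure the connection is rational along the fibers. If the structure is real analytic, then over any compact subset of $M$ a single set $O_p$ contains all covectors with ample Jacobi curve.
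\end{cor}

\begin{proof}
The jets of $J_\lambda$ at $0$ depend smoothly on $\lambda$. Apply Theorems \ref{mono} and \ref{inv} with $k=2p-1$, and take $J^{\rm trans}_\lambda(0)$ as the horizontal space.

In canonical coordinates these jets are polynomials in the components of the iterated brackets of $\vec H$ with the vertical coordinate fields. In the sub-Riemannian case $H$ is quadratic in the momenta, so the jets are polynomial in the momenta. Rationality then follows from \eqref{D}.

In the analytic case, the complements of the sets $O_p$ form a decreasing sequence of sets, defined in coordinates by analytic minors. The ring of analytic germs along a compact cube is Noetherian \cite{Fr}, so this sequence stabilizes on each compact coordinate cube in $T^*M$. The sets $O_p$ are invariant under dilations of the fibers. Hence the sequence stabilizes over each compact subset of $M$.
\end{proof}

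In particular, these objects remain smooth at ample covectors where equiregularity is lost and the connection of \cite{ZL,BR} is not defined. We do not claim that they are homogeneous under dilations of the fibers.

\end{document}
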